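\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On ideals with monomial radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

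\begin{abstract}
An arbitrary ideal of a regular local ring is compared with its radical, assuming only that the radical is a monomial ideal. Cleanness always descends to the radical. In equal characteristic so do the sequential Cohen-Macaulay property and lower bounds for the depths of all deficiency modules. In mixed characteristic the Cohen-Macaulay property descends up to dimension three and no further, and sharp bounds for the loss of depth are given.
\end{abstract}

\maketitle

\section{Introduction}

The radical of a Cohen-Macaulay ideal can be generated by monomials and still fail to be Cohen-Macaulay. Let $L$ be the triangulation of the real projective plane on six vertices, and put $w_{abc}=0$ if $\{a,b,c\}$ is a triangle of $L$ and $w_{abc}=1$ otherwise. Let $S$ be the power series ring over the $2$-adic integers in the variables $x_1,\ldots,x_6$ and $y_{ab}$, $1\leq a<b\leq 6$. Let $J\subset S$ be generated by the squarefree monomials of degree $5$ in the $x_a$, all elements $2y_{ab}$ and $y_{ab}y_{cd}$, the monomials $x_cx_dx_ey_{ab}$ with five distinct indices, and the elements
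\[
x_ay_{bc}+x_by_{ac}+x_cy_{ab}+2w_{abc}\,x_ax_bx_c\qquad (a<b<c).
\]
Then $S/J$ is Cohen-Macaulay of dimension $4$. The radical of $J$ is generated by monomials in the regular system of parameters $2,x_a,y_{ab}$, and $S/\sqrt J$ has depth $3$.

Over a field there is no such example. Herzog, Takayama and Terai \cite[Theorem 2.6]{HTT} proved that the radical of a monomial ideal inherits each of the following properties: Cohen-Macaulay, Gorenstein, sequentially Cohen-Macaulay, generalized Cohen-Macaulay, Buchsbaum, clean, and level with maximal $a$-invariant. Ene and Okazaki \cite{EO} extended several of these statements to multigraded modules. It is remarked in \cite{HTT} that for the (generalized) Cohen-Macaulay property only the radical has to be monomial. Yanagawa \cite[Theorem 6.1]{Y} carried this remark over to normal semigroup rings, and it is now part of the theory of cohomologically full rings of Dao, De Stefani and Ma \cite{DDM}; see also Singh and Walther \cite{SW1}. These results on non-monomial ideals compare the sizes of local cohomology modules, and for Stanley-Reisner rings they are confined to equal characteristic. In mixed characteristic, monomial ideals are studied by Hochster and Strahan \cite{HS}, and the results closest to ours are the recent vanishing theorems of Ma \cite{M}; see Remark \ref{compare}.

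Our aim is a comparison theorem for an \emph{arbitrary} ideal $J$ with monomial radical in an \emph{arbitrary} regular local ring $S$. This is Theorem \ref{main}. Over a field it removes the monomial hypothesis on $J$ from the sequentially Cohen-Macaulay and the clean case of \cite{HTT}, and it shows that the depth of no deficiency module drops. For instance, the property of having a Cohen-Macaulay canonical module descends. Two cases of \cite{HTT} are not extended: the Gorenstein case is false for non-monomial ideals, as is shown there, and the hypothesis of the level case is expressed by the exponents of monomial generators.

We also determine how much depth can be lost. If $S/J$ has depth $t$, then the depth of $S/\sqrt J$ is at least
\[
\begin{array}{ll}
t & \text{if $S$ contains a field, or if $t\leq 3$},\\
t-1 & \text{if $t\geq 4$ and $\sqrt J$ contains the residue characteristic},\\
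3 & \text{if $t\geq 4$, with no further assumption}.
\end{array}
\]
The case of a field is the known one, and the bound $t-1$ can also be deduced from \cite{M}. In Section 3 we show that the last two bounds are attained by Gorenstein ideals, for every $t\geq 4$ and every residue field of positive characteristic. There we also classify the Buchsbaum Stanley-Reisner rings which are reduced rings of Cohen-Macaulay local rings.

\section{The descent}

Let $(S,\mm,K)$ be a regular local ring with regular system of parameters $x_1,\ldots,x_n$. Monomials are understood with respect to this system. For $F\subset[n]$ put $x_F=\prod_{i\in F}x_i$ and $P_F=(x_i\colon i\notin F)$. Let $\Delta$ be a simplicial complex on $[n]$, where singletons need not be faces. The ideal $I_\Delta=(x_F\colon F\notin\Delta)$ is the intersection of the primes $P_F$ with $F$ a facet of $\Delta$. Throughout this section $J\subset S$ is any ideal with $\sqrt J=I=I_\Delta$, and
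\[
R=S/J,\qquad A=S/I,\qquad d=\dim R=\dim A.
\]

The Taylor complex resolves any ideal generated by monomials in a regular sequence. Its reduction modulo $\mm$ is the same for $S$ as for a polynomial ring over $K$. Hence $A$ and the Stanley-Reisner ring $K[\Delta]$ have the same Betti numbers, and Hochster's formula \cite[Theorem 5.3.8]{BH} gives
\begin{equation}\label{depth}
\depth A=\depth K[\Delta]=\min\{|F|+j+1\colon F\in\Delta,\ \tilde H^j(\lk F;K)\neq 0\}.
\end{equation}
Recall from the proof of that formula that, for any coefficient ring $\Lambda$, the part of multidegree $0$ of the \v Cech complex of $\Lambda[\Delta]$ on the variables is the augmented cochain complex of $\Delta$, shifted by one. The other nonzero multigraded parts are shifted cochain complexes of links.

The \emph{deficiency modules} of a finitely generated $S$-module $M$ are the modules $D^i(M)=\Ext_S^{n-i}(M,S)$. The zero module has depth $\infty$. Three preliminary results lead to the main theorem. The first uses the power endomorphism, as in Lyubeznik \cite{L} and Singh and Walther \cite{SW1}.

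\begin{Lemma}\label{summand}
Let $S=K[[x_1,\ldots,x_n]]$, choose $q$ with $I^q\subset J$, and let $\varphi\colon S\to S$ be the $K$-algebra map with $\varphi(x_i)=x_i^q$. Denote restriction of scalars by $\varphi_*$. Then $D^i(A)$ is a direct summand of $\varphi_*D^i(R)$ for all $i$.
\end{Lemma}

\begin{proof}
The module $\varphi_*S$ is free on the monomials all of whose exponents are less than $q$. Let $\sigma\colon\varphi_*S\to S$ be the coefficient of the basis element $1$. Since $x^{qa}\in I$ implies $x^a\in I$, we have $\sigma(I)\subset I$. Also $\varphi(I)\subset J$. So we obtain $S$-linear maps
\[
A\xrightarrow{\ \varphi\ }\varphi_*R\longrightarrow\varphi_*A\xrightarrow{\ \sigma\ }A
\]
whose composition is the identity. Thus $D^i(A)$ is a direct summand of $D^i(\varphi_*R)$. Since $\varphi$ is finite and free, and $\Hom_S(\varphi_*S,S)\cong\varphi_*S$ as a $\varphi_*S$-module, adjunction gives $D^i(\varphi_*R)\cong\varphi_*D^i(R)$.
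\end{proof}

In mixed characteristic such an endomorphism need not exist. The rational cohomology of $\Delta$ can be controlled without it.

\begin{Lemma}\label{rational}
For every regular local ring $S$ one has $\depth R\leq\depth\QQ[\Delta]$.
\end{Lemma}

\begin{proof}
Suppose that $\tilde H^{j-1}(\lk F;\QQ)\neq0$. We must show that $\depth R\leq|F|+j$. The Auslander-Buchsbaum formula gives $\depth R\leq\depth R_{P_F}+|F|$, and $IS_{P_F}$ is the ideal of $\lk F$ with respect to the parameters $x_i$, $i\notin F$. So we may assume that $F=\emptyset$, and it suffices to show that $H^j_\mm(R)\neq0$.

Let $Q=\ZZ[X_1,\ldots,X_n]$ map to $S$ by $X_i\mapsto x_i$, and consider the induced map
\[
\rho\colon\tilde H^{j-1}(\Delta;\ZZ)=H^j_{(X)}(\ZZ[\Delta])_0\longrightarrow H^j_\mm(A).
\]
We have $R_{x_G}=0$ for $G\notin\Delta$. Therefore $c\mapsto(c(G)\cdot1)_G$ is a map of complexes from the integral cochains of $\Delta$ to the \v Cech complex of $R$. Hence $\rho$ factors through $H^j_\mm(R)$, and it remains to see that $\rho\neq0$.

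Let $\TT$ be the Taylor resolution of $\ZZ[\Delta]$ over $Q$, and let $E=H^n_{(X)}(Q)$. Then $\TT\otimes_QS$ resolves $A$, and $E\otimes_QS=H^n_\mm(S)$. The tensor product of $\TT$ with the \v Cech complex identifies $\rho$ with the natural map
\[
H_{n-j}(\TT\otimes_QE)_0\longrightarrow H_{n-j}(\TT\otimes_QH^n_\mm(S)).
\]
Let $e=(1,\ldots,1)$ and $\eta=[1/X_1\cdots X_n]\in E$. For each $b\in\ZZ^n$ the pairing $Q_{b-e}\times E_{-b}\to E_{-e}=\ZZ\eta$ is perfect. Thus $\Hom_Q(\TT,Q)_{-e}$ is the $\ZZ$-dual of $(\TT\otimes_QE)_0$. The latter is a complex of finitely generated free abelian groups whose homology in degree $n-j$ has positive rank. By the universal coefficient theorem there are a cycle $c\in(T_{n-j}\otimes_QE)_0$ and a cocycle $z\colon T_{n-j}\to Q$ with $(z\otimes 1)(c)=\eta$. The map $H_{n-j}(\TT\otimes_QH^n_\mm(S))\to H^n_\mm(S)$ induced by $z$ sends $\rho(c)$ to $[1/x_1\cdots x_n]$, which is not zero.
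\end{proof}

The third result concerns torsion. For a local ring $(T,\mathfrak n)$ with minimal primes $\pp_1,\ldots,\pp_r$, let $\cN(T)$ be the complex of all $F\subset[r]$ for which $\sum_{i\in F}\pp_i$ is not $\mathfrak n$-primary. By the nerve theorem $\cN(R)$ is homotopy equivalent to $\Delta$ when $d>0$. For rings of characteristic $p$ the next statement is due to Katzman, Lyubeznik and Zhang \cite[Theorem 1.2]{KLZ}, whose proof uses cohomological dimension. We use the cohomology of a cyclic group instead, a tool familiar from the study of the depth of modular invariants \cite{ES}.

\begin{Proposition}\label{three}
Let $(T,\mathfrak n)$ be a complete Noetherian local ring whose residue field is separably closed of characteristic $p>0$. If $\depth T\geq3$, then $H^1(\cN(T);\ZZ/p)=0$.
\end{Proposition}

\begin{proof}
Let $G=\ZZ/p$, with generator $g$, and let $w$ be a $1$-cocycle of $\cN(T)$ with values in $G$. Let $U$ be the punctured spectrum of $T$. By assumption $H^0(U,\cO_U)=T$ and $H^1(U,\cO_U)=0$. In particular $U$ is connected.

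To an open set $U'\subset U$ assign the set of functions $f\colon\{i\colon\pp_i\in U'\}\to G$ such that $f(j)-f(i)=w(i,j)$ whenever $U'$ meets $V(\pp_i+\pp_j)$. This is a sheaf, and two of its sections differ by a locally constant function. It has sections near each point, because the components through that point form a face of $\cN(T)$, on which $w$ is a coboundary. So it is the sheaf of sections of a Zariski locally trivial $G$-torsor $\pi\colon Y\to U$. We have to show that $\pi$ has a global section, since this says that $w$ is a coboundary.

The sheaf $\cE=\pi_*\cO_Y$ is locally isomorphic to $\cO_U[G]$. Put $B=H^0(U,\cE)$. As $U$ is quasi-affine, the dual of $\cE$ is generated by finitely many global sections. Hence $\cE$ embeds in some $\cO_U^m$, and $B$ is a finite $T$-algebra. It restricts to $\cE$ on $U$, and $B^G=T$.

Let $\Tr=1+g+\cdots+g^{p-1}\in T[G]$. For a finitely generated $T[G]$-module $M$ put
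\[
h(M)=\ell(M^G/\Tr M)-\ell\bigl(\Ker(\Tr|_M)/(g-1)M\bigr),
\]
provided that both lengths are finite. This is the Herbrand quotient in additive form. It is additive on short exact sequences and vanishes on modules of finite length; see \cite[Chapter VIII, \S4]{Se}, with lengths in place of orders.

We claim that $h(N\otimes_TB)=0$ for every finitely generated $T$-module $N$. This number is defined because $B$ is locally isomorphic to $T[G]$ on $U$. It is additive in $N$, because $\operatorname{Tor}_1^T(N,B)$ always has finite length. So we may assume that $N=T/P$ with a prime $P\neq\mathfrak n$. On the irreducible space $U\cap V(P)$ constant sheaves are flasque, so there the torsor is trivial. Thus $N\otimes_TB$ and $N[G]$ define isomorphic $G$-sheaves on $U$. Let $M$ be the sum of their images in the module of sections of this sheaf. Both modules map to $M$ with kernel and cokernel of finite length. Therefore $h(N\otimes_TB)=h(M)=h(N[G])=0$, as claimed.

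The exact sequence
\[
0\longrightarrow\cO_U\longrightarrow\cE\xrightarrow{\ g-1\ }\Ker(\Tr|_\cE)\longrightarrow0
\]
and the vanishing of $H^1(U,\cO_U)$ give $\Ker(\Tr|_B)=(g-1)B$. Since $h(B)=0$, we conclude that $\Tr B=T$.

If $B$ were local, its residue field would be purely inseparable over that of $T$. Then $G$ would act trivially on this field, and $\Tr$ would act as $p=0$, contradicting $1\in\Tr B$. So $B$ is not local. Since $T$ is complete, $B$ has a nontrivial idempotent, and $Y$ is disconnected. As $U$ is connected, $G$ permutes the components of $Y$ transitively. Hence there are $p$ of them, and each maps isomorphically to $U$.
\end{proof}

A module $M$ is \emph{sequentially Cohen-Macaulay} if it has a finite ascending filtration whose factors are Cohen-Macaulay of increasing dimensions. By Peskine's criterion \cite[Theorem 5.5]{Sch2}, this holds if and only if each $D^i(M)$ is zero or Cohen-Macaulay of dimension $i$. The following notions are due to Dress \cite{D} and to Herzog and Popescu \cite{HP}.

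\begin{Definition}
Let $J=J_0\subset J_1\subset\cdots\subset J_r=S$ be ideals with $J_i/J_{i-1}\cong S/Q_i$ for primes $Q_i$. The chain is \emph{clean} if all $Q_i$ are minimal primes of $J$. It is \emph{pretty clean} if $Q_j\subset Q_i$ with $j<i$ implies $Q_j=Q_i$. The ring $S/J$ is (pretty) clean if it admits such a chain.
\end{Definition}

Clean chains are pretty clean. We stress that the ideals $J_i$ need not be monomial.

\begin{Theorem}\label{main}
Let $S$ be a regular local ring and $J\subset S$ any ideal whose radical is the monomial ideal $I=I_\Delta$. Put $R=S/J$ and $A=S/I$.
\begin{enumerate}
\item[(a)] Suppose that $S$ contains a field. Then for all $i$,
\[
\depth D^i(A)\geq\depth D^i(R)\quad\text{and}\quad\dim D^i(A)\leq\dim D^i(R).
\]
Each of the following properties passes from $R$ to $A$: being {\rm(i)} Cohen-Macaulay, {\rm(ii)} sequentially Cohen-Macaulay, {\rm(iii)} generalized Cohen-Macaulay, or {\rm(iv)} Buchsbaum; having {\rm(v)} a Cohen-Macaulay canonical module, or {\rm(vi)} only Cohen-Macaulay or zero deficiency modules.
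\item[(b)] If $R$ is pretty clean, then $A$ is clean and $\Delta$ is shellable in the non-pure sense.
\item[(c)] One has $\depth A\geq\min\{3,\depth R\}$ and $\depth\QQ[\Delta]\geq\depth R$.
\item[(d)] If $\chara K=p>0$ and $p\in I$, then $\depth A\geq\depth R-1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $t=\depth R$.

\medskip
Proof of (a): We may complete $S$, so that Lemma \ref{summand} applies. Restriction of scalars along a finite local map preserves depth and dimension. On passing to a direct summand the depth does not decrease and the dimension does not increase. This proves the two inequalities. They show that if $D^i(R)$ is zero, of finite length, or Cohen-Macaulay of a given dimension, then $D^i(A)$ is zero or of the same kind. This yields (i), (ii), (iii), (v) and (vi); for (v) recall that the canonical module is $D^d$. Finally, Buchsbaum rings are generalized Cohen-Macaulay, and for Stanley-Reisner rings the converse holds \cite{Sch1}. So (iv) follows from (iii).

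\medskip
Proof of (b): Take a pretty clean chain and put $L_i=\sqrt{J_i}=\bigcap_{j>i}Q_j$. Call $i$ \emph{essential} if $L_{i-1}\neq L_i$, that is, if $Q_i$ contains no $Q_j$ with $j>i$. Every minimal prime of $J$ occurs among the $Q_j$. If $i$ is essential and $Q_j\subset Q_i$ is a minimal prime of $J$, then $j\leq i$, and so $Q_j=Q_i$. Thus for essential $i$ we have $Q_i=P_{F_i}$ with a facet $F_i$ of $\Delta$. It follows that each $L_i$ with $i<r$ is the ideal of the complex $\Delta_i$ generated by the $F_j$ with $j>i$ essential. We let $\Delta_r$ have no faces.

Let $i$ be essential, and write $J_i=(J_{i-1},f)$. Since $J_{i-1}\subset Q_i$, the image of $J_i$ in $\bar S=S/P_{F_i}$ is $f\bar S$. The image of $L_i$ is a nonzero ideal of the regular local ring $\bar S$ generated by squarefree monomials. It is therefore radical, and equals $\sqrt{f\bar S}$. As $\bar S$ is factorial, $L_i\bar S$ is principal. By Nakayama's lemma it is generated by one monomial $x_G$ with $G\subset F_i$. Hence
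\[
L_i/L_{i-1}=L_i/(L_i\cap P_{F_i})\cong L_i\bar S\cong S/P_{F_i},
\]
and the distinct $L_i$ form a clean chain for $I$. Moreover, the subsets of $F_i$ which are not in $\Delta_i$ are exactly those containing $G$. So the facets $F_i$, in order of decreasing $i$, form a shelling.

\medskip
Proof of (c): The second inequality is Lemma \ref{rational}. If the first fails, then by (\ref{depth}) there are $F$ and $j$ with $\tilde H^j(\lk F;K)\neq0$ and $|F|+j+1<\min\{3,t\}$. By Lemma \ref{rational}, $\tilde H^j(\lk F;\QQ)=0$. Hence $\chara K=p>0$. Also $j\geq1$, since the vanishing of $\tilde H^{-1}$ and $\tilde H^0$ does not depend on the field. Therefore $j=1$, $F=\emptyset$ and $t\geq3$. Replacing $S$ by the completion of its strict henselization changes neither $t$ nor $\Delta$. Now Proposition \ref{three} gives $H^1(\Delta;\ZZ/p)=0$, a contradiction.

\medskip
Proof of (d): We may assume that $S$ is complete. Let $V$ be a Cohen ring of $K$, that is, a complete discrete valuation ring with uniformizer $p$ and residue field $K$. Choose a local map $V\to S$ inducing the identity on $K$. Since $p\in I$, we get a surjection from the completion $K[[\Delta]]$ of $K[\Delta]$ onto $A$, with $X_i\mapsto x_i$. It is injective, because for each facet $F$ it induces a surjection $K[[X_i\colon i\in F]]\to S/P_F$ of domains of the same dimension.

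For large $q$ there is a map $V[\Delta]\to R$ with $X_i\mapsto x_i^q$. Its composition with $R\to A$ is
\[
V[\Delta]\longrightarrow K[\Delta]\xrightarrow{\ X_i\mapsto X_i^q\ }K[\Delta]\longrightarrow K[[\Delta]].
\]
The middle map splits, as in Lemma \ref{summand}, so the last two maps are injective on local cohomology. Let $i<t$. Since $H^i_\mm(R)=0$, the map $H^i_{(X)}(V[\Delta])\to H^i_{(X)}(K[\Delta])$ is zero. This means that multiplication by $p$ is surjective on $H^i_{(X)}(V[\Delta])$. The multigraded components of this module are finitely generated over $V$, so it vanishes. The long exact sequence for multiplication by $p$ now gives $H^i_{(X)}(K[\Delta])=0$ for $i<t-1$.
\end{proof}

\begin{Corollary}\label{low}
Let $S$ be any regular local ring.
\begin{enumerate}
\item[(a)] If $R$ is (sequentially) Cohen-Macaulay, then so is $\QQ[\Delta]$. If moreover $d\leq3$, then so is $A$.
\item[(b)] If $\depth R\geq3$, then $H^j_J(S)=0$ for $j>n-3$.
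\end{enumerate}
\end{Corollary}

\begin{proof}
(a) The Cohen-Macaulay case is contained in Theorem \ref{main}(c). Let $J^{\langle i\rangle}$ be the intersection of the primary components of $J$ of dimension at least $i$. These ideals define the dimension filtration of $R$. So by the depth lemma $R$ is sequentially Cohen-Macaulay if and only if $\depth S/J^{\langle i\rangle}\geq i$ for all $i\leq d$. The radical of $J^{\langle i\rangle}$ is $I^{\langle i\rangle}$, the ideal of the complex generated by the facets of $\Delta$ with at least $i$ elements. Now apply Theorem \ref{main}(c) to each $J^{\langle i\rangle}$.

(b) By Theorem \ref{main}(c), $A$ has projective dimension at most $n-3$. The ideals $(x_F^q\colon F\notin\Delta)$ are cofinal with the powers of $J$, and by the Taylor resolution they have the same Betti numbers as $I$.
\end{proof}

\begin{Remark}\label{compare}
Suppose that $S$ is unramified of mixed characteristic $(0,p)$. For any ideal $J$, Ma \cite[Lemma 1]{M} shows that $H^j_J(S/pS)=0$ for $j>n-\depth S/J$. Together with \cite{L} this gives another proof of Theorem \ref{main}(d). He also proves Corollary \ref{low}(b) for all ideals of such a ring, and asks whether it holds for ramified $S$. The corollary answers this when the radical is monomial.

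The first bound in Theorem \ref{main}(c) is not detected by cohomological dimension. With $L$ as in the introduction, the ideal $(2)+I_L$ of $\ZZ_2[[x_1,\ldots,x_6]]$ has cohomological dimension equal to its height, as noted in \cite{M}. Its quotient has dimension $3$ and depth $2$. By our theorem it is not the radical of a Cohen-Macaulay ideal.

Finally, if $S$ is $F$-finite of characteristic $p$, then Lemma \ref{summand} holds with a power of the Frobenius map as $\varphi$ whenever $S/\sqrt J$ is $F$-pure. So the inequalities of Theorem \ref{main}(a) hold for these radicals as well.
\end{Remark}

\section{The realization problem}

Theorem \ref{main} leaves room for a loss of depth in mixed characteristic. Which squarefree monomial ideals are in fact radicals of ideals of larger depth? To construct such ideals we combine Bockstein maps, which Singh and Walther \cite{SW2} studied for Stanley-Reisner rings, with a finite multigraded variant of Hochster's modifications \cite{Ho}.

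Let $K$ be a field of characteristic $p>0$ with Cohen ring $V$. We work with modules over the polynomial ring $V[x_1,\ldots,x_n]$. Depth and local cohomology $H^i(-)$ refer to the maximal ideal $(p,x_1,\ldots,x_n)$. For modules killed by a power of $p$, local cohomology is computed by the \v Cech complex on $x_1,\ldots,x_n$.

Let $\Sigma$ be a simplicial complex on $[n]$, let $L$ be a subcomplex, and let $\fa$ be the kernel of $V[\Sigma]\to V[L]$. We allow $L$ to have no faces at all, in which case $\fa=V[\Sigma]$. Fix a power $q>1$ of $p$, and put
\[
N=\fa/q\fa\subset(V/qV)[\Sigma],\qquad B=V[\Sigma]/q\fa.
\]
The \v Cech $s$-cocycles of $N$ of multidegree $0$ are the relative simplicial cocycles in $Z^{s-1}(\Sigma,L;V/qV)$.

\begin{Lemma}\label{modify}
Let $3\leq s<t$. Assume that $\depth K[\Sigma]\geq t-s+2$, and that $\depth x_FK[\Sigma]\geq t$ for all nonempty $F\in\Sigma$. Assume further that some $V$-submodule $W\subset Z^{s-1}(\Sigma,L;V/qV)$ maps isomorphically onto $H^s(N)$.

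Then $N$ embeds in a finitely generated $V[\Sigma]$-module $M$ with $qM=0$ and $H^s(M)=0$, such that $H^i(N)\to H^i(M)$ is bijective for $i<t$, $i\neq s$, and injective for $i=t$.
\end{Lemma}

\begin{proof}
Put
\[
C_j=\bigoplus_{F\in\Sigma,\ |F|=j}x_FV[\Sigma]\otimes_VW,
\]
and write $[F]\,u\otimes w$ for the element $u\otimes w$ of the summand belonging to $F$. For $F=\{f_0<f_1<\cdots\}$ set
\[
\partial([F]\,u\otimes w)=\sum_l(-1)^l[F\setminus\{f_l\}]\,u\otimes w.
\]
In a multidegree with support $G\in\Sigma$ this is the augmented chain complex of the simplex $G$ with coefficients in $W$. It is exact unless $G=\emptyset$. Thus, with $Z_j=C_j/\partial C_{j+1}$, we have $Z_0=W$ and exact sequences
\begin{equation}\label{syz}
0\longrightarrow Z_{j+1}\longrightarrow C_j\longrightarrow Z_j\longrightarrow0.
\end{equation}
Since $W$ has finite length, $C_j$ has a finite filtration with factors $x_FK[\Sigma]$, $|F|=j$. So $H^i(C_j)=0$ for $j\geq1$ and $i<t$, and $H^i(C_0)=0$ for $i\leq t-s+1$. For $i<t$ we obtain
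\[
H^i(Z_{s-1})\cong H^{i-s+2}(Z_1)\cong H^{i-s+1}(W),
\]
which is $W$ for $i=s-1$ and zero otherwise. Also the connecting map $H^{s-1}(Z_{s-1})\to H^s(Z_s)$ is bijective, so that $H^s(Z_s)\cong W$.

Define $\epsilon\colon C_s\to N$ by $\epsilon([F]\,u\otimes w)=w(F)u$. The values lie in $N$ because $w$ vanishes on $L$. We have $\epsilon\partial=0$ because $w$ is a cocycle. So $\epsilon$ is defined on $Z_s$. For $w\in W$ consider the \v Cech $s$-cochain of $Z_s$ whose component at $F\in\Sigma$ is $x_F^{-1}([F]\,x_F\otimes w)$. The component of its coboundary at a face $G$ is $x_G^{-1}\partial([G]\,x_G\otimes w)$, which is zero in $(Z_s)_{x_G}$. At a non-face the localization itself is zero. So this cochain is a cocycle, and $\epsilon$ maps it to $w$. Hence $H^s(Z_s)\to H^s(N)$ is surjective. It is bijective, since both modules have the length of $W$.

Push out the sequence (\ref{syz}) for $j=s-1$ along $\epsilon$. This gives an exact sequence
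\[
0\longrightarrow N\longrightarrow M\longrightarrow Z_{s-1}\longrightarrow0
\]
of modules killed by $q$, whose connecting map $H^{s-1}(Z_{s-1})\to H^s(N)$ is bijective. The assertions follow from the long exact sequence.
\end{proof}

The sequence
\begin{equation}\label{ext}
0\longrightarrow\fa\xrightarrow{\ q\ }V[\Sigma]\longrightarrow B\longrightarrow0
\end{equation}
and the projection $\fa\to N$ define the Bockstein maps
\[
\beta\colon H^i(B)\longrightarrow H^{i+1}(\fa)\longrightarrow H^{i+1}(N).
\]
Equivalently, $\beta$ is the connecting map of $0\to N\to V[\Sigma]/q^2\fa\to B\to0$.

\begin{Lemma}\label{ring}
With $M$ as in Lemma \ref{modify}, there is a finite $V[\Sigma]$-algebra $R$ containing $M$ as an ideal of square zero, such that $R/M=B$ and the connecting map $H^i(B)\to H^{i+1}(M)$ is $\beta$ followed by $H^{i+1}(N)\to H^{i+1}(M)$.
\end{Lemma}

\begin{proof}
For $a\in\fa$ let $\bar a$ be its image in $N\subset M$. Since $qM=0$, the elements $(qa,-\bar a)$ form an ideal of the idealization $V[\Sigma]\ltimes M$. Let $R$ be the quotient. Then $0\to M\to R\to B\to0$ is the pushout of (\ref{ext}) along $\fa\to M$.
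\end{proof}

By a \emph{thickening} of a reduced complete local ring $A$ we mean a complete Noetherian local ring $R$ with $R_{\rm red}\cong A$. A thickening of $K[[\Delta]]$ can be written as $V[[x,y]]/J$, where the $x_i$ lift the variables of $K[[\Delta]]$ and the $y_j$ generate the nilradical. Then $\sqrt J$ contains $(p,y)+I_\Delta$. Equality holds, because a surjective endomorphism of a Noetherian ring is injective. So Theorem \ref{main} applies, and $\depth R\leq\depth K[\Delta]+1$. We can decide when this value is reached, provided that the first nonzero local cohomology module has finite length.

\begin{Theorem}\label{converse}
Let $s=\depth K[\Delta]$, and assume that $H^s(K[\Delta])$ has finite length. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $K[[\Delta]]$ has a thickening of depth $s+1$;
\item[(b)] $s\geq3$ and $\tilde H^{s-1}(\Delta;\QQ)=0$.
\end{enumerate}
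\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b): This follows from the two inequalities of Theorem \ref{main}(c).

(b)$\Rightarrow$(a): The augmented cochain complex of $\Delta$ over $V$ is a direct sum of single copies of $V$ and of complexes $V\xrightarrow{p^e}V$ with $e\geq0$. We have $\tilde H^j(\Delta;K)=0$ for $j<s-1$, and $\tilde H^{s-1}(\Delta;\QQ)=0$. So a summand which is not exact and has a term in degree at most $s-1$ must be of the form $V\xrightarrow{p^e}V$ with $e>0$, placed in degrees $s-1$ and $s$. Choose $q=p^k$ with $k\geq e$ for all these summands.

Take $\Sigma=\Delta$ and $\fa=V[\Delta]$, so that $N=B=(V/qV)[\Delta]$. This module is filtered by copies of $K[\Delta]$. By Hochster's formula the finite length module $H^s(K[\Delta])$ lies in multidegree $0$. Hence $H^i(N)=0$ for $i<s$, and $H^s(N)=\tilde H^{s-1}(\Delta;V/qV)$. Each of the above summands contributes the cocycles $p^{k-e}V/qV$ in degree $s-1$, and their direct sum $W$ maps isomorphically onto $H^s(N)$. The Bockstein map sends $p^{k-e}$ to a generator of the corresponding summand $V/p^eV$ of $\tilde H^s(\Delta;V/qV)$. Thus $\beta$ is injective on $H^s(B)$.

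Let $F$ be a nonempty face. Up to a shift, $x_FK[\Delta]$ is a polynomial ring in $|F|$ variables over $K[\lk F]$. Its depth is therefore the minimum in (\ref{depth}) taken only over the faces containing $F$. This is at least $s+1$, since $H^s(K[\Delta])$ lies in multidegree $0$. As $s\geq3$, Lemma \ref{modify} applies with $t=s+1$. We get $M$ with $H^i(M)=0$ for $i\leq s$, and with $H^{s+1}(N)\to H^{s+1}(M)$ injective. For the ring $R$ of Lemma \ref{ring} the connecting map $H^s(B)\to H^{s+1}(M)$ is then injective. So $H^i(R)=0$ for $i\leq s$. Since $R_{\rm red}=K[\Delta]$, the completion of $R$ is the required thickening.
\end{proof}

\begin{Corollary}\label{buchsbaum}
Let $K[\Delta]$ be Buchsbaum of dimension $d$, but not Cohen-Macaulay. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $K[[\Delta]]$ has a Cohen-Macaulay thickening;
\item[(b)] $K[[\Delta]]$ has a Gorenstein thickening;
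\item[(c)] $d\geq4$, $\depth K[\Delta]=d-1$, and $\QQ[\Delta]$ is Cohen-Macaulay.
\end{enumerate}
\end{Corollary}

\begin{proof}
Theorem \ref{main}(c),(d) gives (a)$\Rightarrow$(c), and Theorem \ref{converse} gives (c)$\Rightarrow$(a). If $R$ is a Cohen-Macaulay thickening, then $R\ltimes\omega_R$ is a Gorenstein thickening by \cite[Theorem 3.3.6]{BH}. Thus (a) and (b) are equivalent.
\end{proof}

We now show that the depth bounds of Theorem \ref{main} cannot be improved.

\begin{Theorem}\label{sharp}
Let $K$ be a field of characteristic $p>0$, and let $d\geq4$. For each of the following conditions there are a power series ring $S$ over $V$ and an ideal $J\subset S$ satisfying it, such that $S/J$ is Gorenstein of dimension $d$ and $\sqrt J$ is generated by monomials in $p$ and the variables:
\begin{enumerate}
\item[(a)] $p\in\sqrt J$ and $\depth S/\sqrt J=d-1$;
\item[(b)] $\depth S/\sqrt J=3$.
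\end{enumerate}
\end{Theorem}

\begin{proof}
Let $1\leq j<m$. Attach a $(j+1)$-cell to the $j$-sphere by a piecewise linear map of degree $p$. Embed the resulting polyhedron in a Euclidean space of dimension greater than $m$. Triangulate a regular neighbourhood of it as a combinatorial manifold with boundary, and let $L_{j,m}$ be the $m$-skeleton. In degrees below $m$, the only nonzero reduced integral homology group of $L_{j,m}$ is $H_j=\ZZ/p$. The link of a nonempty face $F$ is the $(m-|F|)$-skeleton of a sphere or a ball, so its reduced homology is free and lies in degree $m-|F|$. In particular $L_{j,m}$ is Buchsbaum over every field.

\medskip
Proof of (a): The complex $L_{d-2,d-1}$ satisfies condition (c) of Corollary \ref{buchsbaum}.

\medskip
Proof of (b): Let $L=L_{1,d-2}$, with vertex set $[n]$. Since $L$ is not a simplex, $n\geq d$. Let $\Sigma$ consist of all subsets of $[n]$ with at most $d$ elements, and take $q=p$. Then
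\[
B=V[x_1,\ldots,x_n]/(I_\Sigma+pI_L)
\]
has dimension $d$ and is defined by squarefree monomials in $p,x_1,\ldots,x_n$. The modules $x_FK[\Sigma]$, $F\in\Sigma$, are Cohen-Macaulay of dimension $d$, and $V[\Sigma]$ is Cohen-Macaulay of dimension $d+1$.

We first compute $H^i(B)$ for $i<d$. The sequence $0\to V[L]\xrightarrow{p}B\to K[\Sigma]\to0$ gives $H^i(B)\cong H^i(V[L])$. There are exact sequences
\[
0\to H^1_{(p)}\bigl(H^{i-1}_{(x)}(V[L])\bigr)\to H^i(V[L])\to H^0_{(p)}\bigl(H^i_{(x)}(V[L])\bigr)\to0.
\]
By the choice of $L$, the module $H^j_{(x)}(V[L])$ is $p$-torsion for $j<d-1$. The only torsion in any of these modules is that of $H^2(L;V)$, which is a copy of $K$ and occurs for $j=3$. Hence $H^3(B)\cong K$, and $H^i(B)=0$ for all other $i<d$. In particular $\depth B=3$.

Next, the sequence $0\to N\to K[\Sigma]\to K[L]\to0$ gives $H^i(N)\cong\tilde H^{i-2}(L;K)$ for $i<d$, in multidegree $0$. In this range $H^i(N)$ is therefore $K$ for $i\in\{3,4\}$ and zero otherwise. Since $\depth V[\Sigma]\geq5$, the sequence (\ref{ext}) gives $H^4(\fa)\cong H^3(B)\cong K$. The kernel of $H^4(\fa)\to H^4(N)$ is $pH^4(\fa)=0$. So $\beta\colon H^3(B)\to H^4(N)$ is injective.

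Apply Lemma \ref{modify} with $s=3$ and $t=d$, where $W$ is spanned by a cocycle generating $H^3(N)$. Let $R$ be the ring of Lemma \ref{ring}. Then $H^i(M)=0$ for $i<d$, $i\neq4$, and the connecting map $H^3(B)\to H^4(M)$ is injective. If $d\geq5$ it is bijective, since then $H^4(M)\cong K$. It follows that $H^i(R)=0$ for all $i<d$. So the completion $\hat R$ is Cohen-Macaulay, and $\hat R\ltimes\omega_{\hat R}$ is Gorenstein. Write the latter ring as $V[[x,y]]/J$, with the $y_j$ mapping to generators of the nilradical. Then $\sqrt J=(y)+I_\Sigma+pI_L$, and its quotient is the completion of $B$.
\end{proof}

\begin{Remark}
For $p=2$ and $d=4$ the proof of (b) applies to the six-vertex projective plane $L$. Every set of four vertices contains exactly two triangles of $L$, so the function $w_{abc}$ of the introduction is a relative cocycle modulo $2$. It is not a relative coboundary, because $L$ contains all edges. Writing $y_{ab}$ for the generators of $C_2$, one finds that $\hat R$ is the ring $S/J$ of the introduction.

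Katzman, Lyubeznik and Zhang \cite{KLZ} ask whether larger depth forces higher homology of $\cN(R)$ to vanish. In mixed characteristic, and with coefficients in the residue field, nothing beyond degree one is forced by depth. Indeed, for the rings in Theorem \ref{sharp}(b) the complex of $\sqrt J$ is $\Sigma$ with a cone attached along $L$. Its second homology is $H_2(\Sigma,L;K)\cong K$, however large $d$ is.

We do not know a criterion like that of Theorem \ref{converse} when $H^s(K[\Delta])$ has infinite length.
\end{Remark}

\end{document}
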